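\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{op}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}

\title{\MakeUppercase{Instance Optimality for Width and Red--Blue Intersection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that, unless $\NP\subseteq\BPP$, the width of a planar
point set has no instance-optimal algorithm, and neither does the
problem of reporting the intersections between disjoint red segments
and disjoint blue segments.  This answers two questions of Afshani,
Barbay and Chan.  The result covers randomized algorithms that use
algebraic tests of any fixed degree and arity, and a stronger
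complexity assumption makes the unavoidable loss $\log^{\Omega(1)}n$.
For segments, an instance-optimal algorithm does exist if its
competitors are forbidden to rely on disjointness.
\end{abstract}

\section{Introduction}

Fix a geometric problem whose input is a set $S$ of $n$ objects, listed
in arbitrary order.  Among all correct decision trees for the problem,
some tree makes the fewest tests on the worst ordering of this
particular $S$.  Call that number $\OPT(S)$.  An algorithm is
\emph{instance-optimal} if its cost is $O(\OPT(S))$ for every $S$.  This
paper asks whether such algorithms exist for two problems.  The
\emph{width problem} is to find a narrowest strip containing a given set
of points in $\R^2$.  The \emph{red--blue problem} is to report all
intersections between a set of pairwise disjoint red segments and a set
of pairwise disjoint blue segments.

\subsection{Previous Work}

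The width can be computed in $O(n\log n)$ time \cite{ht88}, and the $K$
red--blue intersections can be reported in $O(n\log n+K)$ time
\cite{ms88}.  These bounds are within a factor $O(\log n)$ of the time
needed to read the input and write the output.

Afshani, Barbay and Chan \cite{abc17} introduced the above notion of
optimality.  They achieved it, against trees with multilinear tests of
bounded arity, for convex hulls and maxima in two and three dimensions,
for intersections between horizontal and vertical segments, and for
several range searching problems.  Their paper closes with a list of
problems for which they could not.  The red--blue problem is item~(a) of
that list, and width appears in item~(c).  Later positive results
include bichromatic rectangular visibility \cite{cdi21} and, in a
different cost model, hulls of imprecise points \cite{bhrrw25}.  We know
of no earlier result, positive or negative, on instance optimality for
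our two problems.

Our main tool comes from the biased range trees of Dujmovi\'c, Howat and
Morin \cite{dhm09}.  They build a $k$-d tree that repeatedly halves a
probability distribution, stop when a cell has become easy, and send
anything that gets too deep to a backup structure.  A comparison cuts
few cells of a level, so this one subdivision keeps pace with every
comparison tree.  Bose et al.\ \cite{odds} extended the idea to
algebraic tests, using simplicial partitions \cite{m92} and lifting
\cite{yy85}.  For tests involving several input objects, it appears in
the adversary of Afshani et al.\ \cite{abc17} and in the simulation of
linear comparison trees by Clarkson, Mulzer and Seshadhri \cite{cms14}.
Section~\ref{sec:hier} adapts these arguments.

\subsection{New Results}

We show that neither problem has an instance-optimal algorithm unless
$\NP\subseteq\BPP$.  The algorithm may be randomized, may use tests of
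any fixed degree and arity, may receive its input in random order, and
may spend polynomial time while being charged only for its tests.  If
$\NP$ has no randomized quasi-polynomial time algorithms, then it cannot
even come within a factor $O(\log^\delta n)$ of $\OPT$, where $\delta>0$
is an absolute constant.

The proof uses the idea behind biased range trees to determine the cost
of certain inputs.  We encode a hypergraph as a set of points or
segments whose optimal cost is proportional to the size of a minimum
vertex cover.  A tree designed for this input can have the cover built
in.  An algorithm that matched the tree would let us approximate the
size of the cover by counting its tests.  The same general strategy
underlies the hardness of proof search \cite{am20} and of learning
decision trees \cite{kst23}.

The red--blue question has a second reading, in which disjointness
describes the inputs of interest but a tree must also be correct when
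segments of one colour cross.  We settle this version too, and its
answer is positive and unconditional.  For every fixed degree and arity
there is a deterministic algorithm that matches all such trees.

Section~\ref{sec:prelim} fixes the model and states the results we
borrow.  Section~\ref{sec:hier} simulates decision trees by
subdivisions.  Section~\ref{sec:inputs} constructs the hard inputs and
Section~\ref{sec:hard} analyzes them.  The positive result is in
Section~\ref{sec:robust}, and Section~\ref{sec:summary} discusses what
remains open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are binary, and $[q]=\{1,\ldots,q\}$.

\paragraph{Tests and Trees.}
An \emph{object} is a point, with two coordinates, or a segment, with
four.  A \emph{$(D,b)$-test} returns the sign ($-$, $0$ or $+$) of a
polynomial of degree at most $D$ in the coordinates of at most $b$ input
objects.  A \emph{$(D,b)$-tree} is a decision tree made of such tests.

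For width, every input is \emph{legal}.  The output names three input
points that determine a narrowest strip, two on one side and one on the
other.  For the red--blue problem, the input is a red list and a blue
list, and it is legal if no two segments of the same colour meet.  The
output names the intersecting red--blue pairs.  A tree is \emph{correct}
if its output is right on all legal inputs, and \emph{robust} if its
output is right on all inputs.

We define $\OPT(S)$ using correct $(6,6)$-trees.  These suffice for the
usual width algorithm, whose most complicated test compares two
point--line distances.  Allowing more trees could only decrease $\OPT$,
so our negative results hold for every larger class.

\paragraph{Algorithms.}
In the negative results, an \emph{algorithm} $A$ is a probabilistic
Turing machine that is given $n$, runs in time $n^{O(1)}$, and never errs
on a legal input.  It sees the input only through $(D,b)$-tests with
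rational coefficients, where $D$ and $b$ are constants that may depend
on $A$.  Fixing its coins gives a correct $(D,b)$-tree.

For an algorithm or tree $A$, let $\avg_A(S)$ be the expected number of
tests on a uniformly random ordering of $S$.  We call $A$
\emph{$\rho$-competitive} if
\[
   \avg_A(S)\le\rho(n)\cdot\OPT(S)
\]
for every legal $S$.  Both forms of instance optimality in
\cite{abc17}, order-oblivious and random-order, imply
$O(1)$-competitiveness.

\paragraph{Covers.}
A \emph{cover} of a hypergraph is a set of vertices that meets every
hyperedge, and $\tau$ denotes the smallest size of a cover.  We use the
following standard consequence of the PCP theorem and parallel
repetition.\footnote{The graph in \cite{f98} is biregular.  To make it
regular, replace each vertex by as many copies as there are vertices on
the other side.  This preserves the optimum, since one can read each
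label from a random copy.}

\begin{thm}[\cite{almss98,r98,f98}]\label{thm:lc}
There is a constant $\gamma>0$ with the following property.  Given a
3-CNF formula of size $\nu$ and an integer $r\ge1$, put $q=7^r$.  In
time $\nu^{O(r)}$ one can construct a regular bipartite graph on a set
$V$ of at least $\nu$ vertices, and a map $\pi_{vw}:[q]\to[q]$ for each
edge $vw$.  If the formula is satisfiable, some labelling $f:V\to[q]$
has $\pi_{vw}(f(v))=f(w)$ on every edge.  Otherwise every labelling
satisfies at most a $2^{-\gamma r}$ fraction of these equations.
\end{thm}

The next lemma is a version of the set cover reduction of Lund and
Yannakakis \cite{ly94}.  We include it because we need its parameters.

\begin{lem}\label{lem:cover}
With the same notation, put $g=2^{\gamma r/2}/6$.  In time
$\nu^{O(r)}2^q$ one can construct a hypergraph with $N$ vertices,
$\nu\le N\le\nu^{O(r)}$, and $M\le\nu^{O(r)}2^q$ nonempty hyperedges of
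size at most $2q$.  If the formula is satisfiable then $\tau\le N/q$,
and otherwise $\tau\ge gN/q$.
\end{lem}

\begin{proof}
The vertex set is $V\times[q]$.  For each edge $vw$ and each
$X\subseteq[q]$, create the hyperedge
\[
  \{(v,\alpha):\pi_{vw}(\alpha)\in X\}\cup\{(w,\beta):\beta\notin X\}.
\]
A labelling that satisfies all edges gives a cover of size $|V|=N/q$.

Conversely, view a cover of size $x|V|$ as a family of lists
$L_v\subseteq[q]$.  Taking $X=L_w$ shows that, for each edge $vw$, some
$\alpha\in L_v$ has $\pi_{vw}(\alpha)\in L_w$.  At most a quarter of the
lists are longer than $4x$, and by regularity their vertices touch at
most half of the edges.  Random labels from the lists therefore satisfy
an expected fraction of at least $1/(32x^2)$ of the edges.  If the
formula is unsatisfiable, this forces $x\ge g$.
\end{proof}

\paragraph{Partitions.}
An affine function \emph{cuts} a set if its sign is not constant on that
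set.

\begin{thm}[Matou\v{s}ek \cite{m92}]\label{thm:part}
For each $d$ there is a constant $\kappa$ such that the following holds
for every fixed $\epsilon>0$.  Any finite set $P\subset\R^d$ can be
split, in $O(|P|)$ time, into $O(1)$ groups, each enclosed in a polytope
with at most $\kappa$ vertices.  For every affine function, the groups
whose polytopes it cuts contain at most $\epsilon|P|$ points in total.
\end{thm}

Matou\v{s}ek encloses the groups in relatively open simplices, possibly
of lower dimension.  To get the form above, push each facet inward until
it touches the group and intersect with the group's bounding box.  Sets
of bounded size are split into singletons.  Since $\epsilon$ is fixed,
the construction uses tests of bounded degree and arity, and each
polytope is defined by $O(1)$ points of $P$.

\section{Hierarchies}
\label{sec:hier}

Here we show that a decision tree can be replaced by a process that only
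descends in fixed subdivisions, one for each input position.  The
constants $D$ and $b$ are fixed throughout.

\subsection{The Simulation}

A \emph{hierarchy} consists of an infinite rooted tree and a random
experiment.  Each outcome of the experiment selects an object and an
infinite path from the root.  Each node has a \emph{cell}, which is a
set of objects containing the cells of its children.  The selected
object lies in every cell of the selected path.

A collection of hierarchies is \emph{fine} if it has the following
property.  Take any $(D,b)$-test, and any node of positive probability
for each of its arguments.  Independently move from each of these nodes
to a random child, according to the conditional probabilities.  Then,
with probability at least $1/2$, the test has constant sign on the
product of the new cells.

Suppose that each of the $n$ input positions is given a hierarchy and an
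outcome of its experiment.  To \emph{simulate} a $(D,b)$-tree, start
every position at its root.  As long as the current test is not constant
on the product of the current cells, move each of its arguments one step
down its path.  Once the test is constant, follow the corresponding
branch of the tree.  Because cells are nested, every input in the
product of the current cells gives the same answers to all tests
simulated so far.

\begin{lem}\label{lem:sim}
Suppose that the hierarchies are fine, and that the joint law of the $n$
outcomes has density at most $e^{4n}$ with respect to the law of $n$
independent experiments.  For any integer $T\ge0$, with probability at
least $1-e^{-n}$, simulating the first $T$ tests (or all tests, if there
are fewer) leaves the positions at depths whose sum is at most
$4b(T+10n)$.
\end{lem}

\begin{proof}Call one simultaneous descent a \emph{round}.  First let the experiments
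be independent.  The history of the simulation depends only on the nodes
visited.  Given that history, the outcomes are therefore still
independent, each conditioned on its current node.  So each round
settles its test with conditional probability at least $1/2$.

Put $y=4(T+10n)$.  If more than $y$ rounds are needed, then fewer than
$T\le y/4$ of the first $y$ rounds succeed.  By Hoeffding's inequality
\cite{h63}, this has probability at most $e^{-y/8}\le e^{-5n}$.  Passing
to the given law multiplies the probability by at most $e^{4n}$.  Each
round adds at most $b$ to the sum of the depths.
\end{proof}

\subsection{The Dyadic Hierarchy}

Let $\Phi$ map $[0,1]^4$ to objects, using rational functions of degree
at most $3$ with positive denominators.  The experiment picks a uniform
$z\in[0,1]^4$ and selects $\Phi(z)$.  Nodes are closed dyadic cubes, and
the cell of a cube is its image under $\Phi$.  The children of a cube
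are obtained by halving all its sides $\ell$ times.

\begin{lem}\label{lem:dyadic}
There is an $\ell=\ell(D,b)$ for which these hierarchies are fine.
\end{lem}

\begin{proof}
Substitute the maps $\Phi$ into the test, clear denominators, and
rescale the current cubes.  This gives a polynomial $f$ on $[0,1]^{4b}$
whose degree is bounded in terms of $D$ and $b$.  If $f\equiv0$, its
sign is constant.  Otherwise it suffices to show that at most half of
the subcubes of side $2^{-\ell}$ contain a zero of $f$.

Suppose that for each $\ell$ there is a counterexample $f_\ell$, scaled
to have a unit coefficient vector.  These polynomials have a common
Lipschitz constant, so $|f_\ell|=O(2^{-\ell})$ on a set of volume $1/2$.
A subsequence converges uniformly to a nonzero polynomial $f$, and
$\{|f|\le\epsilon\}$ has volume at least $1/2$ for every $\epsilon>0$.
Then the zero set of $f$ has positive volume, which is impossible.
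\end{proof}

\subsection{The Hierarchy of a Finite Set}

Let $\varphi:\R^4\to\R^d$ list all monomials of degree at most $D$.
Given a finite set $P$ of segments, apply Theorem~\ref{thm:part} to
$\varphi(P)$ and then recursively to every group.  The experiment picks
a uniform member of $P$, and its path consists of the groups it belongs
to.  The cell of a node $v$ is the set of all segments $s$, in $P$ or
not, such that $\varphi(s)$ lies in every polytope on the path from the
root to $v$.

\begin{lem}\label{lem:finite}
There is an $\epsilon=\epsilon(D,b)>0$ for which these hierarchies are
fine.
\end{lem}

\begin{proof}
A test can be written as $F(\varphi(s_1),\ldots,\varphi(s_b))$, where
$F$ is affine in each argument separately.  Consider the polytopes of
the $b$ random children.  If $F$ has the same sign at all $b$-tuples of
their vertices, it has that sign on their product.  Otherwise two tuples
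that differ in only one argument, say the $i$th, have different signs.

Condition on the other $b-1$ children.  Their vertices give at most
$\kappa^{b-1}$ affine functions of the $i$th argument, and each cuts the
$i$th polytope with probability at most $\epsilon$.  The test thus
remains unsettled with probability at most $b\kappa^{b-1}\epsilon$,
which is at most $1/2$ for small $\epsilon$.
\end{proof}

\section{The Hard Inputs}
\label{sec:inputs}

Let $G$ be a hypergraph with vertex set $[N]$, $N\ge2$, and nonempty
hyperedges $E_0,\ldots,E_{M-1}$ of size at most $k$.  We describe a
random pattern that encodes $G$, and then realize it once with points
and once with segments.

\subsection{The Slots}

Let $\lambda$ be a large multiple of $4$ such that $m=2^\lambda$
satisfies
\begin{equation}\label{eq:size}
    NM4^k\le m^{1/4},
\end{equation}
and put $\eta=m^{-4}$.  All asymptotic statements below refer to
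$m\to\infty$ and are uniform in $G$.

For $0\le j<m$, \emph{slot} $j$ is the interval $[j,j+1]$, and it is
labelled with the hyperedge $E_{j\bmod M}$.  Each vertex $v$ has a
\emph{family} of $m$ objects, one in each slot.  The object in slot $j$
has a \emph{location} $x$, chosen independently and uniformly from
\[
  \begin{cases}
   [\,j+\frac{8}{16},\ j+\frac{9}{16}\,]
       &\text{if $v\in E_{j\bmod M}$ (the object is \emph{on}),}\\[2pt]
   [\,j,\ j+\frac{1}{16}\,]
       &\text{otherwise (the object is \emph{off}).}
  \end{cases}
\]
Thus a set of vertices is a cover exactly when its families supply an on
object to every slot.  Below, $z_1,z_2,z_3,z_4$ denote independent
uniform numbers in $[0,1]$, drawn afresh for each object.  They put the
input in general position.

\subsection{The Points}

Write
\[
   u(s)=\left(\frac{1-s^2}{1+s^2},\ \frac{2s}{1+s^2}\right),
   \qquad h=\frac1{10m}.
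\]
As $s$ runs through $[0,1]$, the point $u(s)$ traces a quarter of the
unit circle, with polar angle $2\arctan s$.  The \emph{frame} consists
of the origin and the points $u(xh)$ for
\[
   x=0,1,\ldots,m \quad\text{and}\quad
   x=m+\tfrac34,\ m+1,\ m+\tfrac54,\ \ldots,\ 10m,
\]
each displaced by $\eta(z_1,z_2)$.  An object of family $v$ with
location $x$ is the point
\[
    \bigl(1+(2v+z_2)\eta\bigr)\,u(xh).
\]
The resulting set $S$ has $n=(N+37)m$ points.

\begin{lem}\label{lem:width}
Let $Q\subseteq S$ contain the frame.  The following statements hold for
any pattern of on and off points.
\begin{enumerate}
\item If $Q$ has an on point in every slot, then its width exceeds
  $\cos(0.8h)$, and every narrowest strip of $Q$ has all non-frame
  points of $S$ in its interior.
\item If $Q$ has no on point in some slot, then its width is less than
  $\cos(0.8h)$.
\end{enumerate}
\end{lem}

\begin{proof}
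Setting $\eta=0$ moves each point by $O(N\eta)=o(h^2)$, so we calculate
with the unperturbed points and allow an error of $o(h^2)$.  In a
direction $\theta\in[\pi/2,\pi]$, the points $u(0)$ and $u(1)$ show that
$Q$ has extent at least $\sin\theta-\cos\theta\ge1$.  In a direction
$\theta\in[0,\pi/2]$, the origin has the smallest projection.  The
extent is then the cosine of the angular distance from $\theta$ to the
nearest point of $Q$ on the circle.  So the width is $\cos\psi$, where
$\psi$ is half of the largest angular gap.

A gap of length $\Delta$ in the parameter $s$ has half-angle at most
$\Delta$, and at least $0.98\Delta$ if it lies in $[0,0.11]$.  The
\emph{special} gap between $u(mh)$ and $u((m+\frac34)h)$ therefore has
half-angle between $0.73h$ and $0.75h$.  Under the first hypothesis,
every other gap has half-angle at most $\frac9{16}h$.  Under the second,
some gap has half-angle at least $0.98\cdot\frac{15}{16}h>0.9h$.  The
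cosines of distinct fixed multiples of $h$ differ by $\Omega(h^2)$, so
both bounds on the width follow.

In the first case, the same margins show that the normal $\theta$ of a
narrowest strip points into the special gap.  Every non-frame point has
location at most $m-\frac7{16}$.  Its angular distance from $\theta$ is
therefore less than $0.3$, and exceeds that of the frame point $u(mh)$
by at least $0.8h$.  Its projection is thus greater than $1/2$ and is
smaller than that of $u(mh)$ by $\Omega(h^2)$.  This puts it strictly
inside the strip.
\end{proof}

\subsection{The Segments}

There are three kinds of segments.
\begin{enumerate}
\item Slot $j$ has one blue segment, from $(j+\frac{10}{16},0)$ to
  $(j+\frac{11}{16},0)$.
\item An object of family $v$ with location $x$ is a red \emph{shield},
  from $(x,-v)$ to $(x+\frac14,-v)$.
\item There are $N$ further families of red \emph{needles}, again with
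  one member per slot.  A needle in slot $j$ has a uniform location
  $x\in[j+\frac{14}{16},j+\frac{15}{16}]$ and runs from $(x,-N-1)$ to
  $(x,1)$.
\end{enumerate}
We add $\eta z_i$ to the $i$th coordinate of each segment, except for
the first coordinate of a red segment.  Here $n=(2N+1)m$.

No red segment meets a blue one.  Two segments of the same colour can
meet only if they are needles whose locations differ by at most $\eta$.
With probability $1-O(mN^2\eta)=1-o(1)$ all needle locations differ by
more than $3\eta$, and then the input is legal.  An on shield protects
the blue segment of its slot, since a needle could not reach that
segment without crossing the shield.

\subsection{Order and Precision}

In both constructions we list the objects in uniformly random order.
Every object has the form $\Phi(z)$ with $z\in[0,1]^4$, where $z_1=x/m$
for objects that have a location.  The map $\Phi$ depends only on the
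family of the object, except that each frame point and each blue segment
has a map of its own.

Finally, we round each $z_i$ down to a multiple of $2^{-n^2}$.  Locations
stay in their closed intervals, and separated needles stay disjoint.
The result is the \emph{random input for $G$}.  Its coordinates are
rational, and it can be sampled in time $n^{O(1)}$.  In both cases
$n\le 40Nm$ and $\log n=\Theta(\lambda)$.

\section{Hardness of Instance Optimality}
\label{sec:hard}

We now show that these inputs cost about $\tau m\lambda$ tests.  We
first give a tree that achieves this cost, and then prove that no tree
of bounded degree and arity does much better.

\subsection{The Upper Bound}

\begin{lem}\label{lem:upper}
For either problem, every legal outcome $S$ of the random input for $G$
has
\[
    \OPT(S)=O(\tau m\lambda+n\log N).
\]
\end{lem}

\begin{proof}
Build a minimum cover $C$ into the tree.

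For width, a binary search on the squared distance from the origin
identifies the family of a point, or shows that it belongs to the frame,
with $O(\log N)$ tests.  Let $Q$ consist of the frame and the families
in $C$.  Compute a narrowest strip of $Q$ with $O(|Q|\log|Q|)$ tests
\cite{ht88}, and check whether it contains the whole input.  If so, it
is a narrowest strip of the input.  If not, use brute force.  This tree
is correct.  On any ordering of $S$ we have $|Q|=O(\tau m)$, and the
check succeeds by Lemma~\ref{lem:width}.

For segments, the tree tries to verify three statements.
\begin{enumerate}
\item Each red segment either lies below $y=-\frac12$, or has horizontal
  extent at most $0.01$ and an endpoint below $y=-N-\frac12$.
\item Each blue segment lies in one of the boxes
  $B_j=[j+\frac{10}{16}-0.01,\ j+\frac{11}{16}+0.01]\times
  [-\frac14,\frac14]$, $0\le j<m$.
\item For each $j$, some red segment lies strictly between the heights
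  $-N-\frac12$ and $-\frac12$, and its horizontal range contains
  $[j+\frac9{16},j+\frac{12}{16}]$.
\end{enumerate}
The first takes $O(n)$ tests and the second takes $O(m\lambda)$.  For
the third, find the family of each low red segment by a binary search on
its height, and then find the slots of the segments in the families of
$C$ only.  On any ordering of $S$, this succeeds after
$O(n\log N+\tau m\lambda)$ tests.

Suppose that all three statements hold for a legal input.  A red segment
meeting $B_j$ would rise from below $-N-\frac12$ to above $-\frac12$
while staying in the horizontal range $(j+\frac9{16},j+\frac{12}{16})$.
It would cross the red segment provided by the third statement, which is
not legal.  So the tree may report that there are no intersections.  If
any verification fails, it tests all pairs.
\end{proof}

\subsection{The Lower Bound}

Both problems force a tree to pin down an on object in every slot.  A
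tree cannot tell which objects it needs until it has paid
$\Omega(\lambda)$ for each of them, so in effect it draws from each
family at random.  If it draws only half of each family in a hyperedge,
it will miss some slot labelled with that hyperedge.

\begin{lem}\label{lem:lower}
For all $D$ and $b$ there is a constant $c>0$ such that, for either
problem, every correct $(D,b)$-tree makes more than
$c\,\tau m\lambda-10n$ tests on the random input for $G$, with
probability $1-o(1)$.
\end{lem}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem:dyadic}, and put $c=1/(40b\ell)$ and
$T=\lfloor c\,\tau m\lambda\rfloor-10n$.  We may assume $T\ge0$.
Condition on which map $\Phi$ belongs to each input position, and give
the position the corresponding dyadic hierarchy.  We simulate the first
$T$ tests on the input as it is before rounding.

The $m$ positions of a family receive the slots through a uniform
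bijection, and each $z_1$ is then uniform in an interval of length
$1/(16m)$.  Their joint density is at most $(16m)^m/m!\le e^{4m}$.  All
other parameters are independent and uniform.  Hence Lemma~\ref{lem:sim}
applies.  With probability $1-o(1)$, the total number of halvings over
all positions is at most
\begin{equation}\label{eq:halvings}
     4b\ell(T+10n)\le\tau m\lambda/10 .
\end{equation}

Divide $[0,m]$ into $m^{1/4}$ \emph{blocks} of $m^{3/4}$ consecutive
slots.  A position becomes \emph{deep} once its cube has been halved at
least $\lambda/4$ times, and is \emph{shallow} until then.  The cube of
a shallow position allows every location in its block.

For each family and block, list the positions in the order in which they
become deep.  Break ties by index, and put those that stay shallow last,
by index.  We claim that the resulting sequences of slots are
independent uniform permutations.  To see this, condition on the block
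of every position, on the location chosen for every pair of a family and
a slot, and on all perturbations.  What remains is one uniform bijection
from positions to slots for each family and block.  The simulation does
not use the slot of a position before deciding on the descent that makes
it deep.  We can reveal the slot at that moment, when it is uniform
among the unused slots.  This proves the claim.

Call a slot \emph{late for $v$} if it is in the second half of the
sequence for family $v$ and its block.  Fix a block and a hyperedge $E$.
By (\ref{eq:size}), at least $4^k\sqrt m$ slots of the block are
labelled $E$.  A random half of the block contains at least a quarter of
any fixed set of $y$ slots, except with probability $e^{-y/8}$
\cite{h63}.  Apply this successively to the at most $k$ vertices of $E$,
and take a union bound.  With probability at least
$1-m^{1/4}Mk\,e^{-\sqrt m/8}=1-o(1)$, the following holds:
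\begin{quote}
($*$) For every block and every hyperedge $E$, some slot of the block is
labelled $E$ and is late for all $v\in E$.
\end{quote}

Assume (\ref{eq:halvings}) and ($*$), and in the red--blue case assume
also that the needles are separated.  By (\ref{eq:halvings}) there are
at most $0.4\,\tau m$ deep positions.  So some block contains fewer than
$\tau m^{3/4}/2$ deep family members.  Call $v$ \emph{heavy} if at least
half of the members of its family in this block are deep.  Fewer than
$\tau$ vertices are heavy, so some hyperedge $E$ contains no heavy
vertex.  Let $j$ be the slot that ($*$) gives for this block and $E$.
Deep positions form a prefix of each list, so every on object of slot
$j$ is shallow.

Modify the input by decreasing the locations of these objects by
$\frac12$.  This turns them off and keeps them in their cells.

For width, Lemma~\ref{lem:width} shows that a right answer to the
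original input names three frame points and describes a strip wider than
$\cos(0.8h)$.  The frame has not moved, but the modified input has
smaller width.  So the two inputs have no right answer in common.

For segments, the block contains $Nm^{3/4}\ge\tau m^{3/4}$ needles, and
hence a shallow one.  Move this needle to location $j+\frac{21}{32}$,
which keeps it in its cell.  It now crosses the blue segment of slot
$j$.  All shields of that slot are off, so the modified input is legal.
The original input had no intersections, and again the two inputs have
no right answer in common.

Both inputs follow the same path through the simulated tests.  That path
therefore does not end at a leaf.  Finally, no cube was halved more than
$n^2$ times, so the rounded input lies in the same cubes and follows the
same path.  It needs more than $T$ tests.
\end{proof}

The two bounds combine to give our main result.

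\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ such that the following holds
for the width problem and for the red--blue problem.
\begin{enumerate}
\item If the problem has an $O(1)$-competitive algorithm, then
  $\NP\subseteq\BPP$.
\item If it has an $O(\log^\delta n)$-competitive algorithm, then 3-SAT
  on formulas of size $\nu$ has a bounded-error randomized algorithm
  with running time $2^{O(\log^5\nu)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be $\rho$-competitive, and let $c$ be the constant of
Lemma~\ref{lem:lower} for its tests.  Given a large formula and a value
of $r$ for which $g\ge1$, construct the hypergraph $G$ of
Lemma~\ref{lem:cover}.  Put $k=2q$, and let $\lambda$ be the least
multiple of $4$ that satisfies (\ref{eq:size}) and $\lambda\ge q\log N$.
Then $\lambda=O(qr\log\nu)$.  Define
\[
     W=Nm\lambda/q, \qquad\text{so that}\qquad n\log N\le40W .
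\]
Sample the random input for $G$ and run $A$ on it, evaluating its tests
exactly.  Accept the formula if $A$ finishes with at most $cgW/2$ tests.
All of this takes time $2^{O(\lambda)}$.

If the formula is unsatisfiable, then
\[
    c\,\tau m\lambda-10n\ \ge\ cgW-400W/\log N\ \ge\ cgW/2 .
\]
By Lemma~\ref{lem:lower}, applied to each setting of the coins of $A$,
we accept with probability $o(1)$.

If the formula is satisfiable, then the input is legal with probability
$1-o(1)$.  In that case Lemma~\ref{lem:upper} gives $\OPT(S)\le C_0W$
for an absolute constant $C_0$.  Given $S$, its order is uniform, so
Markov's inequality shows that we reject with probability at most
$2C_0\rho(n)/(cg)+o(1)$.  The procedure therefore decides satisfiability
with bounded error as soon as
\begin{equation}\label{eq:gap}
      g\ge 8C_0\rho(n)/c .
\end{equation}

If $\rho$ is constant, a constant $r$ satisfies (\ref{eq:gap}).  Then
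$\lambda=O(\log\nu)$ and the running time is polynomial.  For the second
statement, take $\delta=\gamma/11$ and $r=\lceil\log\log\nu\rceil$.  Now
$q=O(\log^3\nu)$ and $\lambda=O(\log^5\nu)$.  Since
$\rho(n)=O(\log^{5\gamma/11}\nu)$ and $g=\Omega(\log^{\gamma/2}\nu)$,
inequality (\ref{eq:gap}) holds for large $\nu$.
\end{proof}

\section{Optimality Against Robust Trees}
\label{sec:robust}

The segment tree of Lemma~\ref{lem:upper} relies on the promise that red
segments do not cross.  We now show that trees which make no use of the
promise can be matched.  As in a biased range tree, we descend until a
cell is easy and keep a backup algorithm for the rest.  The doubling
schedule is that of Afshani et al.\ \cite{abc17}.

Consider the hierarchies of Lemma~\ref{lem:finite} for the red set and
for the blue set.  A cell is \emph{safe} for a set $X$ of segments if
each member of $X$ meets either all or none of the segments in the cell.
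The algorithm performs the following steps for $i=1,2,4,\ldots$, as long
as $i\le\epsilon'\log n$, where $\epsilon'>0$ is a small constant.
\begin{enumerate}
\item Extend both hierarchies to depth $i$ below the nodes whose
  segments have not been deleted.
\item Find the red nodes at depth $i$ whose cells are safe for the
  remaining blue segments.  Report the intersections of their segments
  with the remaining blue segments, and delete their segments.
\item Repeat Step~2 with the colours exchanged.
\end{enumerate}
Afterwards, check that the surviving segments of each colour are
disjoint \cite{sh76}.  If they are, finish with the algorithm of Mairson
and Stolfi \cite{ms88}, and otherwise test all surviving pairs.  Each
intersecting pair is reported once, either when its first member is
deleted or at the end.  The algorithm is therefore robust.

\begin{lem}\label{lem:round}
If $n'$ segments remain, the steps for depth $i$ take
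$O(in')+2^{O(i)}$ time, plus $O(1)$ time per reported pair.  They use
tests of bounded degree and arity.
\end{lem}

\begin{proof}
Step~1 takes $O(in')$ time by Theorem~\ref{thm:part}.  There are
$2^{O(i)}$ nodes at depth $i$.  The cell of each is the preimage under
$\varphi$ of a polytope defined by $O(i)$ inequalities.  This polytope
is a union of $i^{O(1)}$ simplices spanned by its vertices, and each of
these simplices is defined by $O(1)$ input segments.

For such a simplex $\Delta$, consider the statements that $s$ meets some
segment of $\varphi^{-1}(\Delta)$, and that $s$ misses some segment of
$\varphi^{-1}(\Delta)$.  By quantifier elimination, both depend only on
the signs of $O(1)$ polynomials of bounded degree in $s$ and the
defining segments.  After a second lifting of $s$, all these polynomials
become $2^{O(i)}$ hyperplanes in a fixed dimension.  Their arrangement
can be preprocessed in $2^{O(i)}$ time so that the face containing a
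point is found in $O(i)$ time \cite{m93}.  Each test in this procedure
involves $O(1)$ hyperplanes.

Locate every remaining segment of the other colour.  Each occupied face
tells us, for every cell, whether its segments meet all, none, or only
part of that cell.  Examining all pairs of an occupied face and a node
thus identifies the safe nodes and the pairs to be reported.
\end{proof}

\begin{thm}\label{thm:robust}
For all $D$ and $b$ there is a deterministic, robust algorithm for the
red--blue problem, using tests of bounded degree and arity, with the
following property.  For every legal $S$ with $K$ intersections, every
ordering of $S$, and every robust $(D,b)$-tree $A^*$, its running time
is
\[
      O\bigl(n+K+\avg_{A^*}(S)\bigr).
\]
\end{thm}

\begin{proof}
Fix the two hierarchies that the algorithm builds on the given ordering,
extended to infinite depth.  Use them to simulate $A^*$ on a fresh
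random ordering of $S$.  A random permutation of $p$ objects has density
at most $p^p/p!\le e^p$ with respect to $p$ independent draws, so
Lemma~\ref{lem:sim} applies.  By Markov's inequality, $A^*$ makes at
most $2\avg_{A^*}(S)$ tests with probability at least $1/2$.  Hence, for
some ordering, the simulation reaches a leaf with each segment $s$ at a
depth $d(s)$, where
\[
     \sum_{s\in S}d(s)\le 4b\bigl(2\avg_{A^*}(S)+10n\bigr).
\]

The cell of $s$ at depth $d(s)$ is safe for all segments of the other
colour in $S$.  Otherwise, replacing $s$ by some other member of its
cell would change the right answer without changing the leaf, although
$A^*$ is robust.

Safety passes to smaller cells and to smaller sets of segments.  So our
algorithm deletes $s$ no later than the first iteration with
$i\ge d(s)$.  Because $i$ doubles, the terms $O(in')$ of
Lemma~\ref{lem:round} amount to $O(1+d(s))$ for each $s$.  A segment
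that survives all iterations has $d(s)=\Omega(\log n)$, which pays for
its share of the backup algorithm.  The terms $2^{O(i)}$ sum to $O(n)$
when $\epsilon'$ is small enough.  The total is
$O(n+K+\sum_s d(s))$.
\end{proof}

\section{Summary, Discussion, and Open Problems}
\label{sec:summary}

Unless $\NP\subseteq\BPP$, instance optimality is unattainable for width
and for red--blue segment intersection.  In both problems the answer can
be certified by many different subsets of the input, and choosing a
cheap subset contains the vertex cover problem.  For segments this
freedom comes entirely from the promise of disjointness, as
Theorem~\ref{thm:robust} shows.  The width problem has no promise to
remove.

Theorem~\ref{thm:main} concerns algorithms that run in polynomial time.
It does not exclude a competitive family of trees that is hard to
construct.

\begin{op}
If computation between tests is free, does the width problem have an
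$O(1)$-competitive family of decision trees?
\end{op}

The exponent $\delta$ is inherited from parallel repetition and is
small, while the standard algorithm for width is $O(\log n)$-competitive.

\begin{op}
What is the best competitive ratio that a polynomial-time algorithm for
width can achieve?
\end{op}

Like the lower bounds of \cite{abc17}, Lemma~\ref{lem:lower} assumes
that each test involves a bounded number of objects.

\begin{op}
Does Lemma~\ref{lem:lower} hold for tests of unbounded arity, or for
algebraic computation trees?
\end{op}

\end{document}
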